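# A short proof of Abalos's theorem on strongly hyperbolic constraint propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abalos gave conditions under which a constant-coefficient first-order system with constraints has both strongly hyperbolic evolution equations and a strongly hyperbolic subsidiary system for the constraints. His proof computes the Kronecker forms of two matrix pencils and applies the Abalos–Reula hyperbolization theorem twice. We prove the theorem in about a page of elementary linear algebra, using neither tool. The reduction is explicit, and it makes the subsidiary symbol vanish.

## 1. The theorem

The paper [1] has two main theorems. The first (Theorem 8 in the arXiv numbering) derives the subsidiary system by the product rule; we include it in Section 4. The second (Theorem 12) contains the difficulty and is our subject.

### Setting

Let $\mathfrak N^0,\dots,\mathfrak N^n$ be constant real $(u+c)\times u$ matrices, and consider

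$$E:=\mathfrak N^a\partial_a\phi=0,\qquad \partial_0=\partial_t .$$

For a family of matrices $X^a$, write $X(k)=\sum_{j=1}^n k_jX^j$. Unless stated otherwise, $k\in\mathbb R^n$ is a unit vector. Matrices act on complex spaces with fixed Hermitian inner products. The family $X^a$ is a *Geroch field* [4] if

$$X^a\mathfrak N^b+X^b\mathfrak N^a=0\qquad(0\le a,b\le n).\tag{1}$$

The hypotheses of [1, Theorem 12] are the following.

**(i)** $\mathfrak N^0$ is injective. For every $k$, the space
$$R_\lambda=\ker\big(\mathfrak N(k)-\lambda\mathfrak N^0\big)$$
is nonzero only for real $\lambda$. There is an angle $\vartheta<\pi/2$, independent of $k$ and $\lambda$, that bounds the canonical angles between $R_\lambda$ and
$$\Phi_\lambda=\{(\xi\mathfrak N^0)^*:\ \xi\,(\mathfrak N(k)-\lambda\mathfrak N^0)=0\}.$$
Here $\xi$ ranges over row vectors. We put $\gamma=\cos\vartheta\in(0,1]$.

**(ii)** The constraints are $\psi=\mathcal C^0E$, where $\mathcal C^a$ is a Geroch field of $c\times(u+c)$ matrices and $\mathcal C^0$ has rank $c$.

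**(iii)** $\mathcal M^a$ is a Geroch field, possibly zero, with $\mathcal M^a\mathfrak N^0=0$. Its finitely many rows span all one-row Geroch fields with this property.

**(iv)** The divergences $\partial_a(\mathcal C^aE)$ and $\partial_a(\mathcal M^aE)$ are linear combinations of the components of $E$. (In the present setting both vanish, by (1).)

By (1) and a dimension count, $\ker\mathcal C^0=\operatorname{im}\mathfrak N^0$. Hence $\mathcal M^a=M^a\mathcal C^0$ for unique matrices $M^a$.

**(v)** For every $k$, the rows of $M(k)$ span the left kernel of $C(k):=\mathcal C^0\mathfrak N(k)$. Equivalently,
$$\ker M(k)=\operatorname{im}C(k).\tag{2}$$

A *reduction* is a matrix $h(k)$ with $h\mathfrak N^0=I$. It determines a matrix $g(k)$ by $hg=0$ and $\mathcal C^0g=I$. The symbols of the evolution equations and of the associated *subsidiary systems* are, respectively,

$$h(k)\,\mathfrak N(k)\qquad\text{and}\qquad \mathcal C(k)\,g(k)+N(k)M(k),\tag{3}$$

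where $N(k)$ may be chosen freely. As in [1], both $h$ and $N$ may depend on $k$.

A symbol is *strongly hyperbolic* if it equals $T(k)\Lambda(k)T(k)^{-1}$, with $\Lambda$ real and diagonal and with $|T|+|T^{-1}|$ bounded independently of $k$. A reduction is a *hyperbolization* if $h\mathfrak N(k)$ is strongly hyperbolic.

**Theorem A** (Abalos [1, Theorems 12 and 13]). *Under (i)–(v), there are $h$ and $N$ for which both symbols in (3) are strongly hyperbolic. The same holds without (v), provided rows depending arbitrarily on $k$ are appended to $M(k)$ so that (2) holds.*

### Previous work

Reula [5] found the intertwining relation between the two symbols. Under an additional condition on the constraints, he used it to pass real diagonalizability from the evolution system to the subsidiary system. Abalos and Reula [2] characterized the existence of a hyperbolization by condition (i). They use the Kronecker form, singular value perturbations, and a new variant of the Kreiss matrix theorem.

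The proof of Theorem A in [1, §5.1 and Appendix A] starts from a hyperbolization of [2] with simple constraint eigenvalues. It determines the Kronecker forms of the original and subsidiary pencils, and then applies [2] again to the subsidiary pencil. The later account by Abalos, Reula and Hilditch [3, §3] also goes through the Kronecker form, and refers to [1] for details. I know of no other proof.

### What is new

We give a direct proof of the following statement, which contains both parts of Theorem A.

**Theorem 1.** *Assume (i) and (ii), and let $M(k)$ be any family of matrices satisfying (2). Then there are explicit $h$ and $N$ such that*

$$h\,\mathfrak N(k)=T\Lambda T^{-1},\qquad |T|\le\sqrt u,\qquad |T^{-1}|\le\sqrt u/\gamma,$$

*with $\Lambda$ real and diagonal, and*

$$\mathcal C(k)\,g+NM(k)=0 .$$

The idea is to make all constraint speeds equal, whereas [1] makes them all distinct. The subsidiary system becomes $\partial_t\psi=0$ and needs no spectral analysis.

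The whole proof is in Section 2. Section 3 recovers the further information obtained in the proof in [1], namely the free choice of constraint speeds and the Kronecker forms. It also adds three facts:

- Under (v), our $h$ and $N$ are rational, smooth and bounded in $k$.
- Under (v), *every* hyperbolization has a strongly hyperbolic subsidiary system.
- Without (v), a bounded hyperbolization need not exist.

The ingredients are classical. Replacing $A$ by $A+LC$, as we do below, is the output injection of control theory [8]. Orthogonal projection onto the constraints is familiar from Leray's projector and from constraint projection methods [7]. For pseudoinverses and Laplacians of exact symbol sequences, see [6].

## 2. Proof of Theorem 1

We use one standard observation.

**Lemma 2.** *Let $\mathbb C^m=\bigoplus_jV_j$, and suppose that the components of every vector $v$ satisfy $|v_j|\le\kappa|v|$. Let the columns of $T$ consist of an orthonormal basis of each $V_j$. Then $|T|\le\sqrt m$ and $|T^{-1}|\le\kappa\sqrt m$.*

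*Proof.* The $m$ columns are unit vectors, which gives the first bound. At most $m$ summands are nonzero, so $|T^{-1}v|^2=\sum_j|v_j|^2\le m\kappa^2|v|^2$. ∎

**Step 1: block form.** Since $\ker\mathcal C^0=\operatorname{im}\mathfrak N^0$, a constant change of basis in the space of equations gives

$$\mathfrak N^0=\begin{pmatrix}I\\0\end{pmatrix},\qquad \mathcal C^0=\begin{pmatrix}0&I\end{pmatrix},\qquad \mathfrak N(k)=\begin{pmatrix}A\\C\end{pmatrix}.$$

This changes neither $R_\lambda$, $\Phi_\lambda$ nor the symbols (3). We suppress the argument $k$ in the blocks.

By (1), $\mathcal C(k)\mathfrak N^0=-C$, so $\mathcal C(k)=(-C\ \ B)$ for some $B$. Also by (1), $\mathcal C(k)\mathfrak N(k)=0$, that is,

$$CA=BC.\tag{4}$$

The reductions are the matrices $h=(I\ \ L)$ with $L$ arbitrary, and then $g=\binom{-L}{I}$. The symbols (3) become

$$A_L=A+LC,\qquad B_{L,N}=B+CL+NM .$$

**Step 2: the angle condition.** Let $K=\ker C$. By (4), $A$ maps $K$ into itself. The nonzero spaces $R_\lambda$ are the eigenspaces of $A|_K$, so its eigenvalues are real.

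A row vector $\xi=(x\ \ y)$ annihilates $\mathfrak N(k)-\lambda\mathfrak N^0$ exactly when $x(A-\lambda)=-yC$. Given $x$, such a $y$ exists exactly when $x(A-\lambda)$ vanishes on $K$. Since $\xi\mathfrak N^0=x$, we get

$$\Phi_\lambda=\big((A-\lambda)K\big)^\perp .$$

In particular $\dim\Phi_\lambda\ge\dim R_\lambda$. The cosines of the canonical angles are, by definition, the singular values of the orthogonal projection from $R_\lambda$ to $\Phi_\lambda$. So (i) says that the projection of each $v\in R_\lambda$ onto $\Phi_\lambda$ has norm at least $\gamma|v|$. Adding an element of $(A-\lambda)K$ to $v$ does not change that projection. Therefore

$$\gamma|v|\le|v+w|\qquad\text{for } v\in R_\lambda,\ w\in(A-\lambda)K.\tag{5}$$

It follows that $R_\lambda\cap(A-\lambda)K=0$. Thus $A|_K$ has no nontrivial Jordan block, and

$$\mathbb C^u=K^\perp\oplus\bigoplus_\lambda R_\lambda.\tag{6}$$

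Let $P$ be the orthogonal projection onto $K$, and decompose any vector as $v=v_\perp+\sum_\lambda v_\lambda$ according to (6). For $\mu\ne\lambda$ we have $v_\mu=(A-\lambda)v_\mu/(\mu-\lambda)$. Hence $Pv-v_\lambda\in(A-\lambda)K$, and (5) gives

$$\gamma|v_\lambda|\le|Pv|\le|v| .$$

Also $|v_\perp|\le|v|$. So Lemma 2 applies to (6) with $\kappa=1/\gamma$.

**Step 3: the choice of $L$ and $N$.** Let $X^+$ denote the Moore–Penrose inverse of a matrix $X$. It inverts $X:(\ker X)^\perp\to\operatorname{im}X$ and vanishes on $(\operatorname{im}X)^\perp$. Thus $X^+X$ and $XX^+$ are the orthogonal projections onto $(\ker X)^\perp$ and $\operatorname{im}X$. In particular $C^+C=I-P$, and (2) gives $CC^++M^+M=I$. Set

$$\boxed{\,L=-AC^+,\qquad N=-BM^+.\,}\tag{7}$$

Then, using (4),

$$A_L=A(I-C^+C)=AP,\qquad B_{L,N}=B(I-CC^+-M^+M)=0 .$$

The matrix $AP$ acts as the real scalar $\lambda$ on $R_\lambda$ and as $0$ on $K^\perp$. So the matrix $T$ that Lemma 2 associates with (6) diagonalizes it, with the stated bounds. This proves Theorem 1, and with it Theorem A. ∎

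## 3. Complements

Nothing in this section is needed for Theorem A. We keep the notation of Section 2. By (4) and $MC=0$, every choice of $L$ and $N$ satisfies Reula's relation

$$B_{L,N}\,C=C\,A_L.\tag{8}$$

### 3.1 Regularity and constraint preservation

**Proposition 3.** *Under (i)–(v), the matrix $\Delta=CC^*+M^*M$ is invertible for $k\neq0$, and (7) reads*

$$L=-AC^*\Delta^{-1},\qquad N=-B\Delta^{-1}M^* .$$

*So $L$ and $N$ are rational in $k$, homogeneous of degree zero, and smooth and bounded on $\mathbb R^n\setminus\{0\}$.*

*Proof.* By (2), $\Delta$ acts as $CC^*$ on $\operatorname{im}C$ and as $M^*M$ on $(\operatorname{im}C)^\perp=(\ker M)^\perp$. It preserves both spaces and is positive definite on each. Checking on these two spaces gives $C^+=C^*\Delta^{-1}$ and $M^+=\Delta^{-1}M^*$. Finally, $A$, $B$, $C$ and $M$ are linear in $k$, and the unit sphere is compact. ∎

For data $f\in H^s(\mathbb R^n)$, the evolution equations are solved by $\hat\phi(t,k)=e^{-itA(k)P(k)}\hat f(k)$. Theorem 1 and the identity $CAP=0$ give, for all real $t$,

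$$\|\phi(t)\|_{H^s}\le\frac u\gamma\,\|f\|_{H^s},\qquad \psi(t)=\psi(0).$$

If $f$ satisfies the constraints, then $\phi$ solves the full system $E=0$.

Inequality (5) survives a change of inner product, with a new constant $\gamma>0$. We may therefore always use the standard inner products in (7), and then $L$ and $N$ are real.

### 3.2 Arbitrary constraint speeds

**Proposition 4.** *Assume the hypotheses of Theorem 1. For each $k$, let $r=\operatorname{rank}C(k)$, and prescribe any real numbers $\pi_1,\dots,\pi_r$ and $\rho_1,\dots,\rho_{c-r}$. Then $L$ and $N$ can be chosen so that:*

- *$A_L$ has the eigenvalues of $A|_K$ together with the $\pi_j$, and is diagonalizable with the bounds of Theorem 1;*
- *$B_{L,N}$ is Hermitian, with eigenvalues $\pi_j$ and $\rho_l$.*

*No distinctness or continuity of the prescribed numbers is required.*

*Proof.* The singular value decomposition gives orthonormal bases $(v_j)$ of $K^\perp$ and $(w_j)$ of $\operatorname{im}C$ with $Cv_j=\sigma_jw_j$ and $\sigma_j>0$. Let $(z_l)$ be an orthonormal basis of $(\operatorname{im}C)^\perp$. By (2), the vectors $Mz_l$ are linearly independent. We can thus choose $L$ and $N$ with

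$$Lw_j=\sigma_j^{-1}(\pi_j-A)v_j,\qquad Lz_l=0,\qquad NMz_l=(\rho_l-B)z_l .$$

Then $A_L=A$ on $K$ and $A_Lv_j=\pi_jv_j$. Apply Lemma 2 to (6), with $(v_j)$ as the basis of $K^\perp$. By (8), $B_{L,N}w_j=\pi_jw_j$, and by construction $B_{L,N}z_l=\rho_lz_l$. ∎

The Kronecker forms computed in [1] can now be read off. The pencil $\binom{A-\lambda}{C}$ is row-equivalent to $\binom{A_L-\lambda}{C}$. In the bases above, the latter splits into $u-r$ blocks of size $1\times1$, the $r$ blocks $\binom{\pi_j-\lambda}{\sigma_j}$, and $c-r$ zero rows. Likewise the subsidiary pencil is row-equivalent to $\binom{B_{L,N}-\lambda}{M}$. This splits into the $r$ blocks $\pi_j-\lambda$, the $c-r$ blocks $\binom{\rho_l-\lambda}{1}$, and zero rows.

### 3.3 Every hyperbolization works

**Proposition 5.** *Assume (i)–(v), and let $h=(I\ \ L)$ be any hyperbolization. Then $N=-(B+CL)M^+$ makes the subsidiary symbol strongly hyperbolic.*

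*Proof.* Write $A_L=T\Lambda T^{-1}$ and $\kappa=\sup_k|T||T^{-1}|<\infty$. The spectral projections $\Pi_\lambda$ of $A_L$ have norm at most $\kappa$.

By (8), $B_{L,N}$ acts as $\lambda$ on $W_\lambda=\operatorname{im}(C\Pi_\lambda)$. Hence $\operatorname{im}C=\bigoplus_\lambda W_\lambda$. Moreover $B_{L,N}=(B+CL)CC^+$ vanishes on $(\operatorname{im}C)^\perp$. The components of a vector $w$ in $(\operatorname{im}C)^\perp\oplus\bigoplus_\lambda W_\lambda$ are

$$(I-CC^+)w\qquad\text{and}\qquad C\,\Pi_\lambda C^+w .$$

Both $C$ and $C^+=C^*\Delta^{-1}$ are bounded on the unit sphere. So Lemma 2 applies with a constant independent of $k$. ∎

The same projections show that (i) is necessary for a hyperbolization. Since $A_L=A$ on $K$, the eigenvalues of $A|_K$ are real, and $v=\Pi_\lambda(v+w)$ for $v,w$ as in (5). This gives (5) with $\gamma=1/\kappa$, and minimizing over $w$ gives the angle bound. For systems satisfying (ii), we have thus also reproved both directions of the criterion of [2].

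### 3.4 Without (v), boundedness can fail

Take $n=2$ and $u=c=4$. Let $J$ be the rotation of $\mathbb R^2$ by $\pi/2$, and put

$$A=B=k_2\begin{pmatrix}J&0\\0&J\end{pmatrix},\qquad C=\begin{pmatrix}k_2I&k_1I\\0&k_2I\end{pmatrix}.$$

Then (4) holds, so the block formulas of Step 1 define a system satisfying (ii). If $k_2\ne0$ then $K=0$, and if $k_2=0$ then $A=0$. Hence (i) holds with $\vartheta=0$. Since $C$ is invertible for $k_2\ne0$, conditions (iii) and (iv) hold with $\mathcal M=0$, and (v) fails exactly at $k_2=0$.

Choose a unit vector $z\in\mathbb C^2$ with $Jz=iz$. The unit vector $v=(k_1z,-k_2z)$ satisfies $Av=ik_2v$ and $|Cv|=k_2^2$. For any hyperbolization, with $\kappa$ as in Section 3.3,

$$\frac{|k_2|}{\kappa}\le|(A_L-ik_2)v|=|LCv|\le|L|\,k_2^2 .$$

So $|L|\ge1/(\kappa|k_2|)$ for $k_2\neq0$. Hyperbolizations exist by Theorem 1, but all of them are unbounded.

## 4. The quasi-linear subsidiary identity

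For completeness we derive the first main theorem of [1]. This is essentially the computation given there, in matrix notation.

Let $E=\mathfrak N^a(x,\phi)\nabla_a\phi-\mathcal J(x,\phi)$, where $\nabla$ is a fixed connection and all coefficients are differentiable. Assume pointwise that $\mathfrak N^0$ is injective and that (ii) and (iii) hold. As in [1], assume that no nonzero row vector annihilates all the $\mathfrak N^a$, and that

$$\nabla_a(\mathcal C^aE)=L_1E,\qquad\nabla_a(\mathcal M^aE)=L_2E\tag{9}$$

for every $\phi$, with $L_1$ and $L_2$ depending on $(x,\phi,\nabla\phi)$.

Fix a differentiable reduction $h(x,\phi)$, and put

$$\varepsilon=hE,\qquad Q^a=\mathcal C^a\mathfrak N^0,\qquad S^a=\mathcal C^ag .$$

The block form of Step 1, applied pointwise, shows that $(\mathfrak N^0\ \ g)$ is the inverse of $\binom h{\mathcal C^0}$. Thus $g$ is differentiable, $E=\mathfrak N^0\varepsilon+g\psi$, and

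$$\mathcal C^aE=Q^a\varepsilon+S^a\psi,\qquad\mathcal M^aE=M^a\psi .$$

Here $S^0=I$. Also $M^0=0$, because $\mathcal M^0\mathfrak N^b=-\mathcal M^b\mathfrak N^0=0$ for all $b$. For any $N$, add $N$ times the second identity in (9) to the first. The product rule gives

$$\begin{aligned}
\nabla_0\psi+(S^j+NM^j)\nabla_j\psi
={}&\big[L_1g-\nabla_aS^a+N(L_2g-\nabla_aM^a)\big]\psi\\
&+(L_1\mathfrak N^0-\nabla_aQ^a)\varepsilon-Q^a\nabla_a\varepsilon+NL_2\mathfrak N^0\varepsilon .
\end{aligned}\tag{10}$$

When the evolution equations $\varepsilon=0$ hold, the second line vanishes. What remains is the subsidiary system of [1, Theorem 8]. If $\mathcal M=0$, we take $L_2=0$, and $N$ drops out.

The off-shell identity in [1] is (10) with $L_2\mathfrak N^0=0$, which can always be arranged. Indeed, $L_2E=\nabla_a(M^a\psi)$ contains no time derivative of $\phi$, whereas varying $\partial_t\phi$ at a point gives $\varepsilon$ any value there. If $L_2$ is independent of $\partial_t\phi$, this forces $L_2\mathfrak N^0=0$. In general, evaluate at the value of $\partial_t\phi$ for which $\varepsilon=0$. This shows that (9) still holds with $L_2$ replaced by $(L_2|_{\varepsilon=0})\,g\,\mathcal C^0$. The replacement annihilates $\mathfrak N^0$ and leaves the subsidiary system unchanged.
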